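\documentclass[twocolumn,aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\qcd}{\overline{\mathrm{QCD}}}
\newcommand{\Lbar}{\Lambda_{\overline{\mathrm{QCD}}}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{$\qcd$-inflation from an action. The exit, the equation of state and a lower bound on the tensor signal.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $\qcd$-inflation the expansion is driven by a vacuum energy linear in the Hubble rate. The equation of state $\omega$ has so far been fitted to the data. We derive it from an action, which is unique among the local theories of a topological current that we consider. For every stable and causal equation of state of the produced matter we prove, without the slow-roll approximation, a criterion for the exit and the bound $1+\omega\geq 2/(3N+5)$, where $N$ is the number of e-folds left. The bound is asymptotically sharp, and it changes by only one e-fold in the presence of dissipation. At leading order in slow roll and for $N\leq60$ it gives $n_t\lesssim-0.032$. Combined with present limits, it gives $r\gtrsim0.004$ and $f_{\rm NL}^{\rm eq}\lesssim-9$. An explicit example has $n_s\simeq0.974$, $r\simeq0.026$ and $n_t\simeq-0.037$. The price is that the coefficient of the linear law evolves, and that scalar perturbations are carried by a propagating sound mode.
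\end{abstract}

\maketitle

\section{Introduction. Motivation.}

The tensor fraction is now limited to $r<0.036$ \cite{BK}. The spectral index is $n_s=0.9649\pm0.0042$ according to Planck \cite{Planck}, and $n_s=0.9743\pm0.0034$ when ACT and BAO data are added \cite{ACT}. These measurements call for a new look at the $\qcd$-inflation of Zhitnitsky \cite{Z1,Z2}, whose predictions were normalized to $r\simeq0.2$.

In that scenario the topological sectors of a strongly coupled gauge theory generate a vacuum energy $\rho_{\rm vac}$ and produce particles at a rate $q$ per unit volume,
\beq\label{laws}
\rho_{\rm vac}=\beta H,\qquad q\sim\alpha^2\rho_{\rm vac},\qquad \beta\sim\Lbar^3 ,
\eeq
where $\alpha$ is a gauge coupling. The sectors are described by an auxiliary field $b$, and $\dot b$ acts as a chemical potential. Inflation is supposed to end through the helical instability after about $\alpha^{-2}$ e-folds.

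Ref.~\cite{Z2} parametrized the equation of state (EoS) by two constants, fitted them to $r$ and $n_s$, and obtained $n_t\simeq-0.02$ and $\alpha_s\simeq\alpha_t\simeq-4\cdot10^{-4}$. It left the derivation of the EoS open. The holonomy version of the scenario \cite{BZ} keeps the same estimate for the duration. In the recent application to dark energy \cite{Lee}, the time dependence of $\beta$ is again parametrized.

Here we find an action in which the two laws (\ref{laws}) are a single field equation. The EoS, the exit and the spectra then follow from it. Our main result is the inequality
\beq\label{main}
\epsilon\equiv-\frac{\dot H}{H^2}=\frac32(1+\omega)\;\geq\;\frac{1}{N+5/3}\,,
\eeq
which holds whatever the produced matter is, provided that it is stable and causal. It bounds the tensor tilt with no fitted parameter.

Several of our tools are known. Three-form inflation and its duality to $k$-inflation were studied, for a Lagrangian quadratic in the field strength, in \cite{Gruzinov,KN,MNN}. More general Lagrangians appear in \cite{KV,Wongjun}, and the description of $k$-essence as a fluid with a particle source in \cite{DF}. The closest dynamical result is that of Unnikrishnan, Sahni and Toporensky \cite{UST}. They showed in slow roll that an exponential potential has a graceful exit when the sound speed is a constant below unity. That case is contained in our class and is now disfavoured by $n_s$. The pressureless limit is solved by Bessel functions, as is known from mimetic gravity \cite{CMV,Saadi}. To our knowledge the selection of the action by the linear law, the exact bounds for arbitrary matter, and the resulting observational window are new.

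Section \ref{basics} states the assumptions and derives the action. Section \ref{end} treats the exit, the EoS and the perturbations. Section \ref{results} separates the general results from the model-dependent ones and lists what has not been shown.

\section{The action for $\qcd$-inflation. The basics.}\label{basics}

We use signature $(-+++)$, the reduced Planck mass $M$, and a spatially flat background.

The coefficient $\beta$ cannot be constant. If the other components have energy density $\rho_m\geq0$, the Friedmann equation $3M^2H^2=\beta H+\rho_m$ gives
\beq\label{noexit}
H\geq\beta/3M^2
\eeq
throughout the expansion. At fixed $\beta$, no transfer of energy can take $H$ below its inflationary value. A complete theory must therefore supply an equation for $\beta$. We obtain one from three assumptions.

1. The topological density is the divergence of a timelike current, $q=\nabla_\nu J^\nu>0$, with $J^\nu=nu^\nu$ and $u^2=-1$. We read this as an anomaly equation: tunnelling events deposit a charge of density $n$. The system has a local Lagrangian $L(q,n)$, minimally coupled to Einstein gravity. The expansion rate enters through $q=\dot n+3Hn$.

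2. The $q$-dependent part of the stress tensor is a vacuum energy linear in $q$, and hence in $H$. That is,
\beq\label{linear}
\rho=f(n)\,q+U(n),\qquad p=-f(n)\,q+P(n),
\eeq
for some functions $f>0$, $U$ and $P$.

3. The remainder $U(n)$ vanishes in the Minkowski vacuum and describes stable and causal matter. Precisely, $U$ is $C^1$ for $n\geq0$ and $C^2$ for $n>0$, with $U(0)=0$, and for $n>0$
\beq\label{causal}
\mu\equiv\frac{dU}{dn}>0,\qquad 0\leq c_s^2\equiv\frac{d\ln\mu}{d\ln n}\leq1 .
\eeq

The first two assumptions fix $L$. Vary the metric at fixed $\sqrt{-g}J^\nu$, the dual of a three-form. With $h^{\nu\sigma}=g^{\nu\sigma}+u^\nu u^\sigma$ one has $\delta q=-\frac12q\,g^{\nu\sigma}\delta g_{\nu\sigma}$ and $\delta n=-\frac12n\,h^{\nu\sigma}\delta g_{\nu\sigma}$. Hence
\beq
T^{\nu\sigma}=(L-qL_q)\,g^{\nu\sigma}-nL_n\,h^{\nu\sigma},
\eeq
where subscripts denote derivatives. The condition $qL_q-L=fq+U$ integrates to
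\beq
L=f(n)\,q\ln q+j(n)\,q-U(n).
\eeq
By (\ref{linear}), $\rho+p=-nL_n$ does not depend on $q$. Since $q\ln q$, $q$ and $1$ are linearly independent, $f$ and $j$ are constants. The term $jq$ is then a total derivative, and $P=\mu n-U$. So $L=fq\ln q-U(n)$ is the only possibility, up to a total derivative.

An equivalent form uses an auxiliary field $b$ with no kinetic term of its own,
\begin{align}\label{action}
S&=\int d^4x\sqrt{-g}\left[\frac{M^2}{2}R+J^\nu\nabla_\nu b-V(b)-U(n)\right],\nonumber\\
V(b)&=V_0\,e^{-b/f}.
\end{align}
Varying $b$ and $J^\nu$ gives
\beq\label{eom}
V=f\,\nabla_\nu J^\nu,\qquad \nabla_\nu b=-\mu u_\nu .
\eeq
Eliminating $b$ with the first equation returns $L$, and shows that $\rho_{\rm vac}=V$.

Eqs.~(\ref{eom}) contain the ingredients of \cite{Z2}. The first one, read as $q=\rho_{\rm vac}/f$, is the production law with $f\sim\alpha^{-2}$. Read as $\rho_{\rm vac}=f(3Hn+\dot n)$, it is the linear law with $\beta\simeq3fn$. The second one identifies $\dot b$ with the chemical potential $\mu$.

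For $c_s^2>0$ one may eliminate $J^\nu$ instead. The result is the $k$-inflation Lagrangian
\beq\label{kess}
P(\mu)-V(b),\qquad \mu=\sqrt{-(\nabla b)^2}.
\eeq
The theory thus has one scalar mode, the sound wave of the produced matter. It stops propagating in the incompressible limit $n\equiv n_0$, which lies outside (\ref{causal}). That limit is the cuscuton with an exponential potential \cite{cuscuton}. It gives $\rho_{\rm vac}=3fn_0H$ exactly, as in \cite{Z2}, and by (\ref{noexit}) it has no exit.

\section{The end of inflation and the cosmological perturbations}\label{end}

\subsection{The exit and the number of e-folds}\label{exit}

No slow-roll approximation is made in this subsection. The background equations are
\begin{align}
3M^2H^2&=V+U, & 2M^2\dot H&=-\mu n,\label{bg1}\\
\dot n+3Hn&=V/f, & \dot V&=-\mu V/f.\label{bg2}
\end{align}
From $dP=c_s^2\,dU$ and (\ref{causal}) we have $0\leq P\leq U$. The total energy decreases, so an expanding solution exists for all later times, with $V$, $n$ and $H$ positive.

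We take initial data with $fn\leq M^2H$. This includes the case in which no matter is present at the start. Define
\beq\label{y}
y=\frac{fn}{M^2H},\qquad G(n)=\frac{M^2\mu(n)}{2f^2n}.
\eeq
Then (\ref{bg1}) gives
\beq\label{eps}
\epsilon=\frac{\mu y}{2fH}=y^2\,G(n).
\eeq

\medskip
\emph{(A) There is a finite time $t_0$ after which $n$ does not increase and the linear law holds in the form}
\beq\label{sandwich}
\rho_{\rm vac}\leq3fnH\leq\rho_{\rm vac}+U .
\eeq
\emph{In particular, $1-\frac23\epsilon\leq y\leq1$.}

To prove this, combine (\ref{bg1}) and (\ref{bg2}) into the identity
\beq\label{identity}
\frac{d}{dt}\left[a^3(M^2H-fn)\right]=\frac{a^3}{2}(U-P)\geq0 .
\eeq
The bracket starts non-negative, so $y\leq1$ at all times. This is the right inequality in (\ref{sandwich}).\footnote{For data with $y>1$, the same identity shows that the excess $y-1$ is bounded by a constant times $1/(a^3H)$, so inflation erases it.}

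At a zero of $\dot n$ we have $V=3fnH$, and therefore
\beq
\ddot n=\frac{\dot V}{f}-3\dot Hn=-\frac{3\mu nH}{f}\left(1-\frac y2\right)<0 .
\eeq
So $\dot n$ can never change sign from negative to positive.

Nor can it stay positive forever. If it did, $n$, $\mu$ and $H\geq\sqrt{U/3M^2}$ would be bounded away from zero, while $V$ would decay exponentially. Then $\dot n=V/f-3Hn$ would become negative. Hence $\dot n\leq0$ after some $t_0$, which is the left inequality in (\ref{sandwich}).

Finally, $y=3fnH/\rho\geq1-U/\rho\geq1-\mu n/\rho$, and $\mu n/\rho=\frac23\epsilon$. This proves (A).

\medskip
\emph{(B) Let $G_0=\lim_{n\to0}G(n)$. If $G_0>9$, inflation ends in a finite time and eventually never resumes. If $G_0<1$, it continues forever. In particular, inflation ends whenever $c_s$ is bounded away from $1$ at low density.}

The limit exists, possibly infinite, because $d\ln G/d\ln n=c_s^2-1\leq0$. It is infinite if $c_s$ stays away from $1$ as $n\to0$.

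The density does tend to zero. Otherwise $\dot H$ would stay below a negative constant, contradicting $H>0$. After $t_0$, the inequality $\epsilon\leq1$ implies $y\geq\frac13$ by (A), and so $\epsilon\geq G/9$ by (\ref{eps}). This is impossible once $G>9$. If instead $G_0<1$, then $\epsilon\leq G\leq G_0<1$ at all times. This proves (B).

\medskip
\emph{(C) Let $t_*\geq t_0$ with $\epsilon_*<1$, and let $N$ be the number of e-folds from $t_*$ to the first later time $t_e$ at which $\epsilon=1$. Then}
\beq\label{lower}
N\geq\frac1{\epsilon_*}-\frac53 .
\eeq
\emph{If $m\equiv\mu(0)>0$ and $\kappa=\mu_*/m$, then also}
\beq\label{upper}
N\leq\frac{\kappa}{\epsilon_*}+\frac23\ln\frac{3\kappa}{\epsilon_*}.
\eeq

By (\ref{eps}),
\beq\label{Nint}
N=\int_{H_e}^{H_*}\frac{dH}{\epsilon H}=\int_{H_e}^{H_*}\frac{2f\,dH}{\mu y}.
\eeq
The density does not increase and $c_s^2\geq0$, so $\mu\leq\mu_*$ along the way. Using $y\leq1$ as well,
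\beq
N\geq\frac{2fH_*}{\mu_*}-\frac{2fH_e}{\mu_e}=\frac{y_*}{\epsilon_*}-y_e\geq\frac1{\epsilon_*}-\frac23-1 .
\eeq
This is (\ref{lower}), which is equivalent to (\ref{main}).

For the upper bound, $y\geq1-\frac23\epsilon$ and (\ref{eps}) give $1/y\leq1+\mu/(3fH)$. With $\mu\geq m$, eq.~(\ref{Nint}) then yields
\beq
N\leq\frac{2fH_*}{m}+\frac23\ln\frac{H_*}{H_e}.
\eeq
Here $2fH_*\leq\mu_*/\epsilon_*$ and $2fH_e=\mu_ey_e\geq m/3$, which gives (\ref{upper}) and proves (C).

For pressureless matter $\kappa=1$, and the two bounds force $N\epsilon_*\to1$ at large $N$. The coefficient of $N$ in (\ref{main}) therefore cannot be improved. In this case $N\simeq2fH_*/m$. With $f\sim\alpha^{-2}$ and $m\sim H$, this is the scaling $N\sim\alpha^{-2}$ estimated in \cite{Z2}.

\medskip
The exit in (B) does not need the helical instability. That instability may still operate if $b$ couples to $F\tilde F$, and it then drains the chemical potential into gauge fields \cite{AY}. We now show that the bound survives any such process in a homogeneous background. Write $\dot V=-\Gamma V$ with $\Gamma=\dot b/f$, and let $\rho_m$ and $p_m$ be the totals of all components other than $V$.

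\medskip
\emph{(D) Suppose that $0\leq p_m\leq\rho_m$ and $0\leq\Gamma\leq\Gamma_*$ for $t\geq t_*$. Suppose also that $\dot\rho_m\leq0$ and $\epsilon<\frac12$ at $t_*$. Then $N\geq1/\epsilon_*-8/3$.}

Put $x=V/3M^2H^2$ and $h=\sqrt x\,H$. Then
\beq
\tfrac32(1-x)\leq\epsilon\leq3(1-x),\qquad \dot x=(2\epsilon H-\Gamma)x,
\eeq
and $\dot h=-\Gamma h/2$. We have $x_*>\frac23$ and $x_e\leq\frac23$, so there is a first time $t_1\leq t_e$ with $x=\frac23$. At that time $\dot x\leq0$ and $\epsilon\geq\frac12$, whence $H_1\leq\Gamma_*$. Since $H\geq h\geq-2\dot h/\Gamma_*$,
\beq
N\geq\frac{2(h_*-h_1)}{\Gamma_*}\geq\frac{2h_*}{\Gamma_*}-2\sqrt{\frac23}.
\eeq
Energy conservation reads $\dot\rho_m=\Gamma V-3H(\rho_m+p_m)$. Thus $\dot\rho_m\leq0$ at $t_*$ means $\Gamma_*x_*\leq2\epsilon_*H_*$, and
\beq
\frac{2h_*}{\Gamma_*}\geq\frac{x_*^{3/2}}{\epsilon_*}\geq\frac{(1-\frac23\epsilon_*)^{3/2}}{\epsilon_*}\geq\frac1{\epsilon_*}-1 .
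\eeq
As $1+2\sqrt{2/3}<8/3$, this proves (D).

\subsection{Equation of State}\label{eos}

We return to the action (\ref{action}) and take $\epsilon\ll1$. The identity (\ref{identity}) can be written as
\beq
\frac{d(1-y)}{d\ln a}+(3-\epsilon)(1-y)=\epsilon\,\frac{U-P}{U+P}.
\eeq
Up to a transient that decays as $a^{-3}$, the quantity $1-y$ equals one third of the right side at leading order. The ratio $P/U$ varies slowly, because its derivative with respect to $\ln n$ is $(1+P/U)(c_s^2-P/U)$, which is bounded. Hence $dy/d\ln a=O(\epsilon^2)$ on this attractor.

Eqs.~(\ref{y}) and (\ref{eps}) then give, at first order,
\beq\label{eta}
\frac{d\ln n}{d\ln a}=-\epsilon,\qquad \eta\equiv\frac{d\ln(1+\omega)}{d\ln a}=(1-c_s^2)\,\epsilon .
\eeq
This relation replaces the ansatz of \cite{Z2}, where $\epsilon$ and $\eta$ were independent constants to be fitted. The values found there, $\epsilon\simeq0.011$ and $\eta\simeq0.018$, would require $c_s^2\simeq-0.6$, which is a gradient instability. The background slope $\dot p/\dot\rho$ is still close to $-1$ in the present theory, but it does not govern the perturbations.

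For pressureless matter, $U=mn$, the EoS can be given in closed form. Now $\Gamma=m/f$ is constant. Following \cite{CMV,Saadi}, put $\psi=a^{3/2}$, so that (\ref{bg1}) gives $\ddot\psi=3V\psi/4M^2$. In the variable $z=\sqrt{3V}/(\Gamma M)\propto e^{-\Gamma t/2}$ this becomes
\beq
z^2\psi_{zz}+z\psi_z-z^2\psi=0 .
\eeq
The solutions are $K_0(z)$ and $I_0(z)$. The admixture of $I_0$ decays as $a^{-3}$ during inflation, and the attractor is
\beq\label{bessel}
H=\frac{\Gamma z}{3}\frac{K_1(z)}{K_0(z)},\qquad \omega=-\frac{K_0^2(z)}{K_1^2(z)} .
\eeq
It runs from $\omega=-1$ at large $z$ to $\omega=0$ at small $z$.

Inflation ends when $K_1=\sqrt3K_0$. Tabulated values give $z_e\simeq0.547$ and $K_0(z_e)\simeq0.85$. At large $z$,
\begin{align}
1/\epsilon&=\tfrac23(z+1)+O(1/z),\nonumber\\
N&=\tfrac23\left[z+\tfrac12\ln(2z/\pi)+\ln K_0(z_e)\right]+O(1/z).
\end{align}
Eliminating $z$,
\beq\label{epsN}
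\frac1\epsilon=N-\frac13\ln N+0.79+O\!\left(\frac{\ln N}{N}\right).
\eeq

\subsection{Cosmological Perturbations}\label{pert}

For $c_s^2>0$ the theory has the form (\ref{kess}), so we can use the results of Garriga and Mukhanov \cite{GM}. The curvature perturbation has the action
\beq
S_2=M^2\!\int dt\,d^3x\,a^3\frac{\epsilon}{c_s^2}\left[\dot\zeta^2-\frac{c_s^2}{a^2}(\partial_i\zeta)^2\right],
\eeq
which has no ghost or gradient instability. In the adiabatic vacuum, at leading order in slow roll,
\beq\label{spectra}
{\cal P}_\zeta=\frac{H^2}{8\pi^2M^2\epsilon c_s}\bigg|_{c_sk=aH},\quad
{\cal P}_t=\frac{2H^2}{\pi^2M^2}\bigg|_{k=aH}.
\eeq
Define $\gamma=d\ln c_s^2/d\ln n$, which we assume to be of order one and slowly varying. Differentiating (\ref{spectra}) with the help of (\ref{eta}),
\begin{align}
n_t&=-2\epsilon,\qquad \alpha_t=-2(1-c_s^2)\,\epsilon^2,\label{nt}\\
n_s-1&=-\left(3-c_s^2-\gamma/2\right)\epsilon .\label{ns}
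\end{align}
At leading order $r=16\epsilon c_s$. Eliminating $c_s$ from (\ref{nt}) gives a relation that is the same for all $U(n)$,
\beq\label{consistency}
\alpha_t=-\frac{n_t^2}{2}+\frac{r^2}{128}.
\eeq

For numerical purposes one correction matters at small $c_s$. A scalar mode freezes $\ell\simeq(1+\epsilon)\ln(1/c_s)$ e-folds before the tensor mode of the same $k$, and $H$ drops by $e^{-\epsilon\ell}$ in between. Thus
\beq\label{r}
r\simeq16\,\epsilon\,c_s^{1+2\epsilon}.
\eeq
From now on $N$ refers to the tensor crossing of the pivot scale. Scalar quantities, including $\epsilon$ in (\ref{ns}) and (\ref{r}), are evaluated $N+\ell$ e-folds before the end.

The bispectrum is fixed by the same quantities. For a Lagrangian $P(X)-V$ with $X=\mu^2/2$, its amplitude in the equilateral configuration is \cite{Chen}, in the sign convention of Planck,
\beq
f_{\rm NL}^{\rm eq}=-\frac{85}{324}\left(\frac1{c_s^2}-1\right)-\frac{10}{81}\frac{\lambda}{\Sigma},
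\eeq
where $\Sigma=XP_X+2X^2P_{XX}$ and $\lambda=X^2P_{XX}+\frac23X^3P_{XXX}$. In terms of $\mu$ these are $\Sigma=\mu^2P_{\mu\mu}/2$ and $\lambda=\mu^3P_{\mu\mu\mu}/12$. Since $P_{\mu\mu}=n/(\mu c_s^2)$, we find $\lambda/\Sigma=(1-c_s^2-\gamma)/6c_s^2$. Therefore
\begin{align}\label{fnl}
f_{\rm NL}^{\rm eq}&=-\frac{275(1-c_s^2)-20\gamma}{972\,c_s^2}\nonumber\\
&=-\frac{155-235c_s^2+40(1-n_s)/\epsilon}{972\,c_s^2},
\end{align}
where the second line uses (\ref{ns}).

We first draw the consequences that do not depend on $U(n)$. We assume $N\leq60$, as usual when the EoS after inflation is no stiffer than radiation \cite{LL}. Eqs.~(\ref{main}) and (\ref{nt}) give
\beq\label{ntbound}
n_t\lesssim-\frac{2}{N+5/3}\leq-0.032 .
\eeq
A Lagrangian quadratic in $q$ gives $n_t\simeq-1/N$ instead \cite{Gruzinov,MNN}. The tensor tilt thus distinguishes a vacuum energy linear in $H$ from a quadratic one.

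In the slow-roll range, (\ref{r}) increases with both $\epsilon$ and $c_s$, and $\epsilon\geq1/(N+\ell+5/3)$. For $c_s=0.15$ this means $\epsilon\geq0.0157$ and $r\gtrsim0.035$. The limit $r<0.036$ therefore requires $c_s\lesssim0.15$. On the other side, Planck finds $c_s\geq0.021$ at 95\% confidence for general single-field models \cite{PlanckNG}. At that value $\epsilon\geq0.0152$ and $r\gtrsim0.0045$.

The magnitude of (\ref{fnl}) is smallest at the largest allowed $r$ and the smallest allowed $\epsilon$. For $1-n_s\geq0.02$ we arrive at
\beq\label{window}
0.004\lesssim r<0.036,\qquad f_{\rm NL}^{\rm eq}\lesssim-9 .
\eeq

It remains to show that this window is not empty. Take
\beq\label{poly}
U=mn+\frac{g\,n^{1+\gamma_0}}{1+\gamma_0},\qquad gn^{\gamma_0}\ll m,
\eeq
with $g>0$, continued causally at higher densities. Here $c_s^2\simeq\gamma_0gn^{\gamma_0}/m$ and $\gamma\simeq\gamma_0$. The background is (\ref{bessel}) up to relative corrections of order $c_s^2$. Differentiating (\ref{ns}) once more,
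\beq
\alpha_s\simeq-(3-\gamma_0/2)\,\epsilon^2 .
\eeq

For $N=55$, eq.~(\ref{epsN}) gives $1/\epsilon\simeq54.5$ at the tensor crossing. Hence
\beq\label{tensor}
n_t\simeq-0.037,\qquad \alpha_t\simeq-7\cdot10^{-4},
\eeq
independently of $m$, $g$, $f$ and $\gamma_0$. At the scalar crossing $1/\epsilon\simeq56.8$ for $c_s=0.10$ and $57.3$ for $c_s=0.06$. The remaining observables are
\begin{center}
\begin{tabular}{cccccc}
\hline
$\gamma_0$ & $c_s$ & $n_s$ & $r$ & $10^4\alpha_s$ & $f_{\rm NL}^{\rm eq}$\\
\hline
2 & 0.10 & 0.965 & 0.026 & $-6$ & $-24$\\
2 & 0.06 & 0.965 & 0.015 & $-6$ & $-67$\\
3 & 0.10 & 0.974 & 0.026 & $-5$ & $-22$\\
3 & 0.06 & 0.974 & 0.015 & $-5$ & $-61$\\
\hline
\end{tabular}
\end{center}
The neglected terms are of relative order $\epsilon$, about $10^{-3}$ in $n_s$. The exponent $\gamma_0=2$ matches the Planck value of $n_s$, and $\gamma_0=3$ matches the value that includes ACT. All four rows are compatible with $r<0.036$ and with $f_{\rm NL}^{\rm eq}=-26\pm47$ \cite{PlanckNG}.

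For $c_s=0.10$, the amplitude ${\cal P}_\zeta=2.1\cdot10^{-9}$ fixes $H\simeq4\cdot10^{13}$ GeV and $\Gamma\simeq2\epsilon H\simeq1.5\cdot10^{12}$ GeV. The scale of the linear law is $\beta^{1/3}\simeq(3M^2H)^{1/3}\simeq9\cdot10^{16}$ GeV, close to the $\Lbar$ of \cite{Z2}.

Simpler kinds of matter do not fit. A relativistic Fermi sea, $U\propto n^{4/3}$, gives $\epsilon\simeq3/(2N)$, $n_s\simeq1-4/N$ and $r\simeq0.25$. Any constant sound speed, the case of \cite{UST}, has $\gamma=0$ and so $n_s\lesssim0.953$. A Bose condensate with two-body repulsion has $\gamma_0=1$ and $n_s\simeq0.956$.

\section{Basic Results}\label{results}

We begin with the results that hold for every $U(n)$ obeying (\ref{causal}). The linear law selects the action (\ref{action}) within the class $L(q,n)$. Its field equations contain the production law and the identification $\dot b=\mu$ proposed in \cite{Z2}. The exit criterion (B) and the e-fold bounds (C) are exact, and (D) extends the lower bound to dissipative matter.

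At leading order in slow roll these statements lead to the consistency relation (\ref{consistency}), the bound (\ref{ntbound}) and the window (\ref{window}). The tensor signal cannot be tuned away. An upper limit on $r$ clearly below $0.004$ would exclude the whole class, and so would a measurement of $f_{\rm NL}^{\rm eq}$ clearly above $-9$.

The values (\ref{tensor}) and the table depend on the choice (\ref{poly}), and they neglect gauge field production during inflation. The parameters $\Gamma$, $c_s$ and $\gamma_0$ are fixed by ${\cal P}_\zeta$, $r$ and $n_s$. For given $N$, the quantities $n_t$, $\alpha_t$, $\alpha_s$ and $f_{\rm NL}^{\rm eq}$ are then predictions. We have compared them with published limits and have not performed a likelihood analysis.

Three things have not been shown. First, we have not derived the linear law from a gauge theory. Refs.~\cite{Z1,Z2} regard it as a non-local effect, whereas our uniqueness statement concerns local theories satisfying assumptions 1 and 2.

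Second, we have not derived $U(n)$. The form (\ref{poly}) would describe a condensate of heavy bosons dominated by three- or four-body repulsion. Its hydrodynamic description requires $H\ll mc_s^2$, that is $f\gg1/(2\epsilon c_s^2)\sim3\cdot10^3$ for $c_s=0.1$. This is larger than the estimate $\alpha^{-2}\sim10^2$ of \cite{Z2}. The predictions themselves do not depend on $f$ separately, since it can be absorbed into the normalization of $b$, $J^\nu$ and $U(n)$.

Third, we have not modelled the decay of this matter into standard model particles. If the decay occurs after inflation, it enters our results only through $N$.

\begin{thebibliography}{99}
\bibitem{BK} P.~A.~R.~Ade {\it et al.} [BICEP/Keck], Phys. Rev. Lett. {\bf 127}, 151301 (2021), arXiv:2110.00483.
\bibitem{Planck} Y.~Akrami {\it et al.} [Planck], Astron. Astrophys. {\bf 641}, A10 (2020), arXiv:1807.06211.
\bibitem{ACT} T.~Louis {\it et al.} [ACT], arXiv:2503.14452; E.~Calabrese {\it et al.} [ACT], arXiv:2503.14454.
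\bibitem{Z1} A.~R.~Zhitnitsky, Phys. Rev. D {\bf 89}, 063529 (2014), arXiv:1310.2258.
\bibitem{Z2} A.~R.~Zhitnitsky, ``Cosmological perturbations in $\qcd$-inflation. Estimates confronting the observations, including BICEP2,'' arXiv:1404.5965.
\bibitem{BZ} A.~O.~Barvinsky and A.~R.~Zhitnitsky, ``Inflation and gauge field holonomy,'' arXiv:1709.09671.
\bibitem{Lee} D.~H.~Lee, C.~van de Bruck, E.~Di Valentino, L.~Van Waerbeke and A.~Zhitnitsky, arXiv:2606.20036.
\bibitem{Gruzinov} A.~Gruzinov, ``Three form inflation,'' astro-ph/0401520.
\bibitem{KN} T.~S.~Koivisto and N.~J.~Nunes, Phys. Rev. D {\bf 80}, 103509 (2009).
\bibitem{MNN} D.~J.~Mulryne, J.~Noller and N.~J.~Nunes, ``Three-form inflation and non-Gaussianity,'' arXiv:1209.2156.
\bibitem{KV} F.~R.~Klinkhamer and G.~E.~Volovik, Phys. Rev. D {\bf 77}, 085015 (2008).
\bibitem{Wongjun} P.~Wongjun, arXiv:1602.00682.
\bibitem{DF} A.~Diez-Tejedor and A.~Feinstein, ``Relativistic hydrodynamics with sources for cosmological K-fluids,'' gr-qc/0501101.
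\bibitem{UST} S.~Unnikrishnan, V.~Sahni and A.~Toporensky, ``Refining inflation using non-canonical scalars,'' arXiv:1205.0786.
\bibitem{CMV} A.~H.~Chamseddine, V.~Mukhanov and A.~Vikman, ``Cosmology with mimetic matter,'' arXiv:1403.3961.
\bibitem{Saadi} H.~Saadi, ``A cosmological solution to mimetic dark matter,'' arXiv:1411.4531.
\bibitem{cuscuton} N.~Afshordi, D.~J.~H.~Chung, M.~Doran and G.~Geshnizjani, Phys. Rev. D {\bf 75}, 123509 (2007), astro-ph/0702002.
\bibitem{AY} Y.~Akamatsu and N.~Yamamoto, Phys. Rev. Lett. {\bf 111}, 052002 (2013), arXiv:1302.2125.
\bibitem{GM} J.~Garriga and V.~F.~Mukhanov, Phys. Lett. B {\bf 458}, 219 (1999), hep-th/9904176.
\bibitem{Chen} X.~Chen, M.-x.~Huang, S.~Kachru and G.~Shiu, JCAP {\bf 01}, 002 (2007), hep-th/0605045.
\bibitem{LL} A.~R.~Liddle and S.~M.~Leach, Phys. Rev. D {\bf 68}, 103503 (2003), astro-ph/0305263.
\bibitem{PlanckNG} Y.~Akrami {\it et al.} [Planck], Astron. Astrophys. {\bf 641}, A9 (2020), arXiv:1905.05697.
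\end{thebibliography}

\end{document}
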